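\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\kk}{\kappa}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\Sk}{\mathrm{S}_\kappa}
\newcommand{\Ck}{\mathrm{C}_\kappa}
\newcommand{\Tk}{\mathrm{T}_\kappa}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\noindent
{\Large\bf The exact number of integrals of the anisotropic Higgs\\[6pt] oscillator on the $N$-dimensional sphere and hyperbolic space}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
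\end{center}

\begin{abstract}
\noindent
The anisotropic Higgs oscillator is an integrable deformation, to a space of constant curvature $\kk$, of the Euclidean Hamiltonian
$$
\cH=\sum_{i=1}^N\left(\frac12p_i^2+(\del+\Om_i)q_i^2+\frac{\la_i}{q_i^2}\right).
$$
Ballesteros, Herranz and Musso introduced it for $N=2$ and conjectured, on numerical grounds, that it is superintegrable only in the isotropic case. This conjecture is proven here as part of an exact count valid in every dimension. Suppose that the list $(0,\Om_1,\dots,\Om_N)$ contains $r$ different values, $s$ of which are repeated. Then, for every $\kk\neq0$ and all real $\del$ and $\la_i$, the curved system has exactly $2N+1-r-s$ functionally independent integrals polynomial in the momenta. The degree of the integrals is unrestricted, they need only be locally defined, and the same count holds for the quantum system. For $N=2$ all the polynomial integrals of the anisotropic system are determined. We also show that almost none of its invariant tori carries closed trajectories, and we prove the later conjecture that every $m:n$ oscillator has a two-parameter curved family which is superintegrable only at the $m:n$ tuning.
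\end{abstract}

\section{Introduction}

The $N$-dimensional ($N$D) Euclidean oscillator with centrifugal terms
\begin{equation}
\cH=\sum_{i=1}^N\left(\frac12p_i^2+(\del+\Om_i)q_i^2+\frac{\la_i}{q_i^2}\right)
\label{flat}
\end{equation}
has $2N-1$ independent integrals polynomial in the momenta whenever its frequencies are commensurate \cite{Jauch,RTW}. Their degree grows without bound with the integers in the frequency ratios. Hence no search up to a fixed degree can decide whether a deformation of (\ref{flat}) remains superintegrable.

The deformation studied here lives on the sphere ${\bf S}^N$ ($\kk>0$) or the hyperbolic space ${\bf H}^N$ ($\kk<0$). In ambient coordinates, with $x_0^2+\kk\bx^2=1$ and kinetic energy $\cT$, it is
\begin{equation}
\cH_\kk=\cT+\del\,\frac{\bx^2}{1-\kk\bx^2}+\sum_{i=1}^N\Om_ix_i^2+\sum_{i=1}^N\frac{\la_i}{x_i^2}.
\label{H}
\end{equation}
When all $\Om_i$ vanish this is the Higgs oscillator with centrifugal terms, or curved Smorodinsky--Winternitz (SW) system, which is maximally superintegrable \cite{Higgs,BHSS}. For $N=2$ and $(\Om_1,\Om_2)=(0,\Om)$ it is the anisotropic Higgs oscillator of Ballesteros, Herranz and Musso \cite{BHM}. They established its integrability and conjectured that it is superintegrable only if $\Om=0$. The closest related results are the following.

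\begin{itemize}
\item A second integrable 2D family, which contains the curved $1:2$ oscillator of \cite{RS}, was found in \cite{BBHM}. Its lack of superintegrability was again supported numerically. That paper conjectures that each $m:n$ oscillator has its own two-parameter family, superintegrable only at the $m:n$ tuning. Superintegrable $m:n$ oscillators on ${\bf S}^2$ and ${\bf H}^2$ were then constructed in \cite{BHKN}.

\item For 2D potentials separable in geodesic polar coordinates, necessary conditions for superintegrability are given in \cite{MPY}, and a Bertrand-type classification of the systems with a third global integral is given in \cite{GK}. On ${\bf S}^2$ the system of \cite{BHM} is of this separable type, so its confined motions fall within the scope of \cite{GK}. On ${\bf H}^2$ its separation coordinates are not polar.

\item On the sphere, (\ref{H}) is a Neumann--Rosochatius system, so its quadratic integrals are known \cite{Ros,Moser,Liu,Mac}. For the Neumann system ($\del=\la_i=0$) with distinct coefficients, Kn\"orrer \cite{Kn} proved non-degeneracy of the frequencies near hyperbolic critical values. The invariant tori of the Neumann system with repeated coefficients are described in \cite{DH,Vuk}.
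\end{itemize}

Our purpose is to determine exactly how many integrals (\ref{H}) has. Put $\Om_0=0$. Let $r$ be the number of different values among $\Om_0,\dots,\Om_N$, and let $s$ be the number of values that occur more than once. Theorem~\ref{main} states that for $\kk\neq0$ the maximal number of independent integrals polynomial in the momenta is
\begin{equation}
\mathcal N=2N+1-r-s .
\label{count}
\end{equation}
This is the codimension of the tori in \cite{DH,Vuk}, and the known quadratic integrals attain it. The new statement is the upper bound. It holds for every degree and dimension, for both signs of $\kk$, and with no exceptional values of the parameters. It applies to locally defined integrals, to systems with no bounded motion, and to quantum symmetries.

Section 2 fixes the variables and proves a lemma on free motion. Section 3 lists the quadratic integrals and states the theorem, which is proven in section 4. Section 5 treats the bounded trajectories of the 2D families of \cite{BHM,BBHM,BHKN}, and section 6 collects some remarks and open questions.

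\section{Ambient and sphero-conical variables}

Throughout the paper $\kk\ne0$, $N\ge2$ and $\mu,\nu=0,\dots,N$.

\subsection{Ambient coordinates and Killing tensors}

In Beltrami variables $q_i=x_i/x_0$, the isometry algebra $\mathfrak{so}_\kk(N+1)$ and the kinetic energy are realized by
$$
J_{0i}=p_i+\kk(\bq\cdot\bp)q_i,\qquad J_{ij}=q_ip_j-q_jp_i,\qquad
\cT=\frac12\Big(\sum_iJ_{0i}^2+\kk\sum_{i<j}J_{ij}^2\Big).
$$
To treat both signs of the curvature at once we set
$$
z_0=x_0,\quad z_i=\sqrt\kk\,x_i,\quad L_{0i}=J_{0i}/\sqrt\kk,\quad L_{ij}=J_{ij},\quad T=\cT/\kk .
$$
A dot always denotes the derivative along the \emph{free} motion, $\dot f=\{f,T\}$. With $w_\mu=\dot z_\mu$ we have
\begin{equation}
\begin{gathered}
\sum z_\mu^2=1,\qquad \sum z_\mu w_\mu=0,\qquad 2T=\sum w_\mu^2=\sum_{\mu<\nu}L_{\mu\nu}^2,\\
L_{\mu\nu}=z_\mu w_\nu-z_\nu w_\mu,\qquad \dot w_\mu=-2Tz_\mu .
\end{gathered}
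\label{free}
\end{equation}
For $\kk<0$ some of these functions are imaginary. In both cases the phase space is Zariski dense in the irreducible complex variety defined by the first two equations, and the brackets are the same. Therefore identities and independence statements for rational functions of $(z,w)$ can be checked on the unit sphere.

Let $\mathcal O$ be a connected open subset of the space, as small as we like, on which no $x_\mu$ vanishes. By a \emph{polynomial integral} we mean a first integral on $T^*\mathcal O$ that is polynomial in the momenta with $C^\infty$ coefficients. Its \emph{leading term} is its homogeneous part of highest degree. A homogeneous polynomial integral of $T$ is a \emph{Killing tensor}.

\begin{proposition}[\cite{Tak,Tho}]\label{kill}
Every Killing tensor of degree $d$ on $\mathcal O$ is a homogeneous polynomial of degree $d$ in the $L_{\mu\nu}$.
\end{proposition}

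The next lemma is the point where curved and flat spaces differ. It fails for $\kk=0$, as $P=q_1$ shows.

\begin{lemma}\label{affine}
Let $P$ be a homogeneous polynomial in the momenta with smooth coefficients on $\mathcal O$. If $\ddot P=0$, then $\dot P=0$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the complex vector space of all such $P$ of a given degree with $\ddot P=0$. The kernel and the image of $P\mapsto\dot P$ on $\mathcal E$ consist of Killing tensors, so $\mathcal E$ is finite-dimensional by proposition~\ref{kill}. The semisimple Lie algebra $\mathfrak{so}_\kk(N+1)$ acts on $\mathcal E$ by Poisson brackets.

Take $\xi\in T^*\mathcal O$ with non-zero momentum. The free trajectory through $\xi$ is an orbit of the translations along its geodesic. Their generator $Y$ is conjugate to a multiple of $J_{01}$, which is diagonalizable over $\mathbb C$ in the vector representation because $\kk\ne0$. Hence $Y$ is diagonalizable in every finite-dimensional representation \cite[\S6.4]{Hum}. Write $P=\sum_jP_j$ with $\{P_j,Y\}=\epsilon_jP_j$. Along the trajectory, for small $t$,
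$$
P(\xi)+t\dot P(\xi)=\sum_j{\rm e}^{\epsilon_jt}P_j(\xi).
$$
Since $t$ is not a linear combination of exponentials, $\dot P(\xi)=0$.
\end{proof}

\subsection{Sphero-conical coordinates}

We recall the standard separation of variables on the unit sphere \cite{Moser,DH}. Put $a_\mu=\Om_\mu/\kk^2$ and let $\alpha_1<\dots<\alpha_r$ be the different values of the $a_\mu$. The \emph{block} $\Lambda_\sigma=\{\mu:a_\mu=\alpha_\sigma\}$ has $m_\sigma$ elements and radius $\rho_\sigma$, where $\rho_\sigma^2=\sum_{\mu\in\Lambda_\sigma}z_\mu^2$. If no radius vanishes, the function $\sum z_\mu^2/(u-a_\mu)$ has one zero $u_j$ in each interval $(\alpha_j,\alpha_{j+1})$, and
\begin{equation}
\rho_\sigma^2=\frac{\prod_{j=1}^{r-1}(\alpha_\sigma-u_j)}{\prod_{\tau\ne\sigma}(\alpha_\sigma-\alpha_\tau)} .
\label{rho}
\end{equation}
The $u_j$ and the angular variables of the blocks are local coordinates. The momentum conjugate to $u_j$ is $\pi_j=\frac12\sum z_\mu w_\mu/(u_j-a_\mu)$. An $L_{\mu\nu}$ with both indices in one block depends only on the angular canonical variables of that block.

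Now define
\begin{equation}
\Phi(u)=\sum_{\mu<\nu}\frac{L_{\mu\nu}^2}{(u-a_\mu)(u-a_\nu)}
=\sum_\sigma\left(\frac{L_\sigma^2}{(u-\alpha_\sigma)^2}+\frac{2g_\sigma}{u-\alpha_\sigma}\right)=\frac{Q(u)}{D(u)},
\label{Phi}
\end{equation}
where
$$
L_\sigma^2=\sum_{\substack{\mu<\nu\\ \mu,\nu\in\Lambda_\sigma}}L_{\mu\nu}^2,\qquad
g_\sigma=\frac12\sum_{\substack{\mu\in\Lambda_\sigma\\ \nu\notin\Lambda_\sigma}}\frac{L_{\mu\nu}^2}{a_\mu-a_\nu},\qquad
D(u)=\prod_\sigma(u-\alpha_\sigma)^{\min(m_\sigma,2)} .
$$
Set $\ell=r+s-1$. Then $\deg D=\ell+1$, $\deg Q=\ell-1$, and at infinity
\begin{equation}
\Phi(u)=\frac{2T}{u^2}+\frac{2M}{u^3}+O(u^{-4}),\qquad M=\frac12\sum_{\mu<\nu}(a_\mu+a_\nu)L_{\mu\nu}^2 .
\label{M}
\end{equation}
Lagrange's identity gives $\Phi=\sum\frac{z_\mu^2}{u-a_\mu}\sum\frac{w_\mu^2}{u-a_\mu}-\big(\sum\frac{z_\mu w_\mu}{u-a_\mu}\big)^2$. Hence
\begin{equation}
\Phi(u_j)=-4\pi_j^2\quad(1\le j\le r-1),\qquad \lim_{u\to\alpha_\sigma}(u-\alpha_\sigma)^2\Phi(u)=L_\sigma^2\quad(m_\sigma\ge2).
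\label{sep}
\end{equation}
These $\ell$ relations determine $Q$ by interpolation, and each involves its own group of canonical variables. They are thus of St\"ackel form, and \emph{the $\ell$ coefficients of $Q$ are functionally independent and in involution}.

\section{The anisotropic Higgs oscillator in $N$ dimensions}

With $b_0=\del/\kk^2$ and $b_i=\la_i$, the Hamiltonian (\ref{H}) becomes $\cH_\kk=\kk H-\del/\kk$, where
\begin{equation}
H=T+\sum_\mu a_\mu z_\mu^2+\sum_\mu\frac{b_\mu}{z_\mu^2}.
\label{Hz}
\end{equation}
The quantum Hamiltonian $\hat H$ is obtained by replacing $\cT$ by $-\frac{\hbar^2}2\Delta$, and each $L_{\mu\nu}$ is quantized as $-\ii\hbar$ times its vector field. We start from the known integrals, with a short proof.

\begin{proposition}[cf.\ \cite{Moser,Liu,Mac}]\label{lower}
For $\mu\neq\nu$ let
$$
I_{\mu\nu}=\frac12L_{\mu\nu}^2+b_\mu\frac{z_\nu^2}{z_\mu^2}+b_\nu\frac{z_\mu^2}{z_\nu^2},\qquad
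G_\sigma=\rho_\sigma^2+\sum_{\mu\in\Lambda_\sigma,\ \nu\notin\Lambda_\sigma}\frac{I_{\mu\nu}}{a_\mu-a_\nu}.
$$
Then $H$ commutes with every $G_\sigma$ and with every $I_{\mu\nu}$ such that $a_\mu=a_\nu$, both classically and quantum mechanically. Among these integrals there are $2N-\ell$ with functionally independent leading terms.
\end{proposition}

\begin{proof}
Let $H_0=T+\sum b_\mu/z_\mu^2=\sum_{\mu<\nu}I_{\mu\nu}+\sum b_\mu$. The function $I_{\mu\nu}$ involves only the polar angle of the plane $(z_\mu,z_\nu)$ and its momentum, and $H_0$ depends on this pair only through $I_{\mu\nu}$. So $I_{\mu\nu}$ commutes with $H_0$, with $z_\mu^2+z_\nu^2$ and with the other coordinates. This gives
$$
\{H,I_{\mu\nu}\}=(a_\mu-a_\nu)\{z_\mu^2,I_{\mu\nu}\},\qquad
\{H,\rho_\sigma^2\}=\sum_{\mu\in\Lambda_\sigma,\ \nu\notin\Lambda_\sigma}\{I_{\mu\nu},z_\mu^2\},
$$
and the first claim follows. The computation is the same for commutators.

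The decomposable bivectors of $\mathbb R^m$ form a variety of dimension $2m-3$. Hence a block with $m_\sigma\ge2$ provides $2m_\sigma-3$ independent leading terms $\frac12L_{\mu\nu}^2$, which depend only on its angular variables. The leading term of $G_\sigma$ is $g_\sigma$, and by (\ref{Phi}) and (\ref{sep}) the matrix $\partial g_\sigma/\partial\pi_j$ has generic rank $r-1$. As $r-s$ blocks have a single element, the total is $2(N+1-r+s)-3s+r-1=2N-\ell$.
\end{proof}

Functions with independent leading terms are independent, as one sees by rescaling the momenta. Our main result says that no further independent integral exists.

\begin{theorem}\label{main}
Let $\kk\neq0$ and $N\ge2$, and let $\del$, $\Om_i$, $\la_i$ be arbitrary real numbers. On every $\mathcal O$, the maximal number of functionally independent polynomial integrals of $\cH_\kk$ is $\mathcal N=2N+1-r-s$. This is also the maximal number of differential operators on $\mathcal O$ that commute with the quantum Hamiltonian and have functionally independent principal symbols.
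\end{theorem}

We point out three consequences.
\begin{itemize}
\item The system is maximally superintegrable, $\mathcal N=2N-1$, if and only if all $\Om_i$ vanish. For $N=2$ this is the conjecture of \cite{BHM}.
\item It is not superintegrable at all, $\mathcal N=N$, if and only if no value occurs three or more times among $0,\Om_1,\dots,\Om_N$.
\item Commensurability plays no role. For instance, if $N=3$, $\del>0$ and $\Om_i=(0,3\del,8\del)$, the flat $1:2:3$ oscillator has five independent integrals, and the curved one has three.
\end{itemize}

\section{Absence of further integrals}

We show first that the leading term of any integral commutes with the function $M$ of (\ref{M}), and next that it must then commute with the whole polynomial $Q$.

\subsection{The geodesic average of the potential}

Averaging over great circles is a classical tool for smooth potentials on the sphere \cite{Gui,Wei}. Here the potential is singular, the integrals are local and the geodesics may be open. Lemma~\ref{affine} will take the place of integration over a period.

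Consider, more generally,
\begin{equation}
V=W(z)+\sum_\mu\frac{b_\mu}{z_\mu^2},\qquad W\ \text{a polynomial}.
\label{V}
\end{equation}
Let $\omega=\sqrt{2T}$ and $\zeta^\pm=z\mp\ii w/\omega$, so that $\dot\zeta^\pm=\pm\ii\omega\zeta^\pm$. Substituting $z=\frac12(\zeta^++\zeta^-)$ gives a finite sum $W=\sum_kW_k$ with $\dot W_k=\ii k\omega W_k$. On the sphere $W_0$ is the mean of $W$ over the great circle. Introduce also the Killing tensors
$$
e_\mu=\sum_\nu L_{\mu\nu}^2=w_\mu^2+2Tz_\mu^2 .
$$
By (\ref{free}), the derivative of $w_\mu/z_\mu$ is $-e_\mu/z_\mu^2$. Therefore
\begin{equation}
V=W_0+\dot\Psi,\qquad \Psi=\sum_{k\ne0}\frac{W_k}{\ii k\omega}-\sum_\mu\frac{b_\mu w_\mu}{z_\mu e_\mu}.
\label{Psi}
\end{equation}
The change $\omega\to-\omega$ interchanges $W_k$ and $W_{-k}$. Hence $W_0$ and the first sum in $\Psi$ are polynomials in $z$, $w$ and $1/T$. The functions $W_0$ and $\Psi$ are homogeneous in the momenta, of degrees $0$ and $-1$. For the Hamiltonian (\ref{Hz}),
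$$
W_0=\frac12\sum a_\mu\zeta_\mu^+\zeta_\mu^-=\frac1{4T}\sum a_\mu e_\mu=\frac M{2T}.
$$

\begin{proposition}\label{average}
Let $F_d$ be the leading term of a polynomial integral of $T+V$, or the principal symbol of a differential operator commuting with $\hat T+V$. Then $F_d$ is a polynomial in the $L_{\mu\nu}$ and $\{F_d,W_0\}=0$. In particular, $\{F_d,M\}=0$ for the Hamiltonian (\ref{Hz}).
\end{proposition}

\begin{proof}
The terms of degrees $d+1$ and $d-1$ in $\{F,T+V\}=0$ are
\begin{equation}
\dot F_d=0,\qquad \dot F_{d-2}+\{F_d,V\}=0,
\label{two}
\end{equation}
where $F_{d-2}=0$ if $d<2$. So $F_d$ is a polynomial in the $L_{\mu\nu}$. Let $E=T\prod_\mu e_\mu$, a non-zero Killing tensor. For a large integer $k$,
$$
P=E^k\big(F_{d-2}+\{F_d,\Psi\}\big)
$$
is a homogeneous polynomial in the momenta. By (\ref{Psi}), (\ref{two}) and the Jacobi identity, $\dot P=-E^k\{F_d,W_0\}$. Since $E$, $F_d$ and $W_0$ commute with $T$, we get $\ddot P=0$. Lemma~\ref{affine} now gives $\{F_d,W_0\}=0$.

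In the quantum case it suffices to recover (\ref{two}). If $\hat F$ has order $d$, then $[\hat T,\hat F]=-[V,\hat F]$ has order at most $d-1$, so $F_d$ is a Killing tensor. By proposition~\ref{kill} it is the principal symbol of a polynomial in the $\hat L_{\mu\nu}$, which commutes with $\hat T$. Subtract this operator from $\hat F$. The symbol of order $d-1$ of the difference is again a Killing tensor, and we remove it in the same way. The remainder $\hat R$ has order at most $d-2$ and satisfies $[\hat T,\hat R]=-[V,\hat F]$. The symbols of order $d-1$ give (\ref{two}), with $F_{d-2}$ the symbol of order $d-2$ of $\hat R$.
\end{proof}

The parameters $\del$ and $\la_i$ do not appear in $M$. This is why theorem~\ref{main} has no exceptional values of them.

\subsection{Non-resonance of the averaged motion}

\begin{proposition}\label{nonres}
For any real $a_0,\dots,a_N$, a polynomial $F$ in the $L_{\mu\nu}$ that commutes with $M$ commutes with every coefficient of $Q$.
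\end{proposition}

The last step of the proof counts zeros of a differential with vanishing periods. This idea comes from the non-degeneracy theorems for finite-gap solutions due to Krichever and to Bikbaev and Kuksin \cite{BK}.

\begin{proof}
We work on the unit sphere. We may assume $r\ge2$, since $Q=2T$ if $r=1$.

\emph{Step 1: reduction to $m_\sigma\le2$.} Fix a point $(z,w)$. In each block with $m_\sigma\ge3$ choose a plane containing the components of $z$ and $w$ in that block. These planes and the other blocks span a subspace of dimension $\ell+1$. The orthogonal reflection in this subspace preserves $\Phi$, and its fixed set in phase space is a symplectic submanifold $T^*{\bf S}^\ell$ through $(z,w)$. So the Hamiltonian vector fields of the coefficients of $Q$ are tangent to $T^*{\bf S}^\ell$, and there they are the vector fields of the same problem with multiplicities $\min(m_\sigma,2)$. We may therefore assume that all $m_\sigma\le2$, so that $N=\ell$. By analyticity it is enough to prove the claim on a non-empty open set.

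\emph{Step 2: tori and actions.} The coefficients of $Q$ now define a Liouville integrable system with compact level sets. By Sard's theorem we can choose a regular torus that contains a point with all $\rho_\sigma\ne0$ and all $\pi_j\ne0$, and on which the zeros $c_1,\dots,c_{\ell-1}$ of $Q$ are simple and different from the $\alpha_\sigma$. Let $(I,\theta)$ be action-angle variables near it.

By (\ref{sep}), $\Phi(u_j)<0$ at that point. Let $B_j\subset(\alpha_j,\alpha_{j+1})$ be the largest open interval containing $u_j$ on which $\Phi<0$. Since $\Phi\to+\infty$ at its double poles, the ends of $B_j$ are zeros or simple poles. The sign of $\Phi$ changes at such points, so the $r-1$ intervals have $2r-2$ different ends. The total number of zeros and simple poles is also $(\ell-1)+(r-s)=2r-2$. Hence \emph{each $c_l$ is real and is an end of exactly one $B_j$}. We call the $r-1$ closed intervals $\overline B_j$ and the $s$ double poles \emph{cuts}. There are $\ell$ cuts, and they are pairwise disjoint.

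For $B_j=(\beta_-,\beta_+)$ put $u_j=\beta_-\cos^2t+\beta_+\sin^2t$ and $\pi_j=\pm\frac12\sqrt{-\Phi(u_j)}$. Keep the other canonical variables fixed, and continue analytically in $t$ the square roots in $\pi_j$ and in (\ref{rho}). Since $u_j-\beta_-$ and $\beta_+-u_j$ are multiples of $\sin^2t$ and $\cos^2t$, the functions $z(t)$ and $w(t)$ are $2\pi$-periodic and meromorphic near the real axis. By (\ref{sep}) they stay on a level set of $Q$, so they are bounded and have no real poles. We obtain a closed curve on the torus, along which the Liouville form has integral $\pm2\int_{B_j}\sqrt{-\Phi}\,\dd u$. Similarly, a full rotation in a block with $m_\sigma=2$ is a closed curve with integral $\pm2\pi L_\sigma$, and $\pm L_\sigma$ is the residue of $\sqrt\Phi$ at $\alpha_\sigma$. Consequently, if $\Gamma$ is a small fixed loop around any cut, the function
$$
A_\Gamma=\oint_\Gamma\sqrt{\Phi(u)}\,\dd u
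$$
is a linear combination of the actions $I$ with constant coefficients, up to an additive constant.

\emph{Step 3: a resonance.} Write $F=\sum_{k\in\mathbb Z^\ell}F^{(k)}(I)\,{\rm e}^{\ii k\cdot\theta}$. We must show that $F^{(k)}=0$ for $k\neq0$. Suppose that $F^{(k)}\ne0$ on an open set, for some $k\ne0$. Since $F$ commutes with $T$ and $M$, the vector field $X=k\cdot\partial_I$ satisfies $XT=XM=0$ there.

Applying $X$ to the coefficients of $Q$ gives a real polynomial $P(u)=XQ(u)$, which depends smoothly on the torus. It is non-zero, because these coefficients are coordinates on the space of tori. By (\ref{M}), $\deg P\le\ell-3$. By step 2,
\begin{equation}
2XA_\Gamma=\oint_\Gamma\frac{P(u)\,\dd u}{\sqrt{Q(u)D(u)}}\quad\text{is independent of the torus, for every cut.}
\label{const}
\end{equation}

\emph{Step 4: counting zeros.} Use $(T,c_1,\dots,c_{\ell-1})$ as coordinates on the space of tori, and differentiate (\ref{const}) with respect to $c_l$. For every cut we obtain
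\begin{equation}
\oint_\Gamma\frac{P_l(u)\,\dd u}{(u-c_l)\sqrt{Q(u)D(u)}}=0,\qquad P_l=P+2(u-c_l)\frac{\partial P}{\partial c_l},\qquad \deg P_l\le\ell-2 .
\label{zero}
\end{equation}
Consider one of the $\ell-1$ cuts that do not contain $c_l$. If it is a double pole, (\ref{zero}) is a residue and shows that $P_l$ vanishes there. If it is an interval, (\ref{zero}) is proportional to a convergent integral of $P_l$ against a weight of constant sign, so $P_l$ has a zero in the interval. Thus $P_l$ has $\ell-1$ different zeros and vanishes identically. In particular $P(c_l)=P_l(c_l)=0$. This holds for $l=1,\dots,\ell-1$, whereas $\deg P\le\ell-3$. Hence $P=0$, a contradiction.
\end{proof}

\subsection{End of the proof and two consequences}

Independent integrals can have dependent leading terms. The following version of Ziglin's lemma \cite{Zig} removes this difficulty.

\begin{lemma}\label{zig}
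If $T+V$ has $k$ functionally independent polynomial integrals, then it has $k$ polynomial integrals with functionally independent leading terms.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the algebra spanned by all leading terms, and let $t$ be its transcendence degree. By the Jacobian criterion, $t$ is the maximal number of functionally independent leading terms. The substitution $L_{\mu\nu}=z_\mu w_\nu-z_\nu w_\mu$ embeds $\mathcal Z$ in the polynomial ring in free variables $(z,w)$, because every real decomposable bivector occurs in the phase space of the sphere.

Fix a monomial order. Polynomials with linearly independent initial exponents are algebraically independent. So the initial exponents of $\mathcal Z$ lie in a subspace of dimension at most $t$, and are determined by at most $t$ of their entries. For elements of degree at most $d$ in the momenta these entries lie in $\{0,\dots,d\}$. Hence such elements span a space of dimension at most $(d+1)^t$, and the same bound holds for the integrals of degree at most $d$.

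If the $k$ given integrals have degree at most $e$, their monomials of degree at most $m$ are linearly independent. Thus $\binom{m+k}{k}\le(me+1)^t$ for all $m$, and $k\le t$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
By propositions~\ref{average} and~\ref{nonres}, all leading terms and principal symbols are annihilated by the $\ell$ independent Hamiltonian vector fields of the coefficients of $Q$. So at most $2N-\ell=\mathcal N$ of them are independent. Lemma~\ref{zig} transfers this bound to the classical integrals, and proposition~\ref{lower} shows that it is attained.
\end{proof}

For the system of \cite{BHM} we can list all the polynomial integrals.

\begin{corollary}
Let $N=2$, $\Om_1=0$ and $\Om_2=\Om\ne0$. If $(\del,\la_1)\neq(0,0)$, every polynomial integral is a polynomial in $\cH_\kk$ and the integral $\mathcal I_{1,\kk}=\frac12J_{01}^2+\del q_1^2+\la_1/q_1^2$ of \cite{BHM}. If $\del=\la_1=0$, it is a polynomial in $\cH_\kk$ and $J_{01}$.
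\end{corollary}

\begin{proof}
Here $M=a_2(T-\frac12L_{01}^2)$, so every leading term commutes with $L_{01}$. The three $L_{\mu\nu}$ are independent, and $L_{01}$ rotates the pair $(L_{02},L_{12})$. Hence every leading term is a polynomial in $J_{01}$ and $\cT$. If $\del=\la_1=0$, then $J_{01}$ is an integral, and induction on the degree finishes the proof.

Otherwise, split the integral into its even and odd parts in the momenta, each of which is an integral. The same induction shows that even integrals are polynomials in $\cH_\kk$ and $\mathcal I_{1,\kk}$. If $F$ is odd, then $F^2=\Pi(\cH_\kk,\mathcal I_{1,\kk})$ for some polynomial $\Pi$. At zero momentum this gives $\Pi(\mathcal U,f)=0$, where $\mathcal U$ is the potential and $f=\del q_1^2+\la_1/q_1^2$. In the coordinates $(q_1,x_2)$, $\mathcal U$ equals $(f+\kk\la_1)/(1-\kk x_2^2)$ plus a function of $x_2$. As $f$ is not constant, $\mathcal U$ and $f$ are independent. So $\Pi=0$ and $F=0$.
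\end{proof}

The method also shows that no other even polynomial can replace the $\Om$-terms and preserve maximal superintegrability.

\begin{corollary}
Let $W$ be an even polynomial in $(x_0,\bx)$ that is not constant on the space. Then the curved SW Hamiltonian plus $W$ has at most $2N-2$ functionally independent polynomial integrals.
\end{corollary}

\begin{proof}
Otherwise, by lemma~\ref{zig} and proposition~\ref{average}, $W_0$ commutes with $2N-1$ independent polynomials in the $L_{\mu\nu}$. Their differentials generically span the same space as all the $\dd L_{\mu\nu}$, so $W_0$ commutes with every $L_{\mu\nu}$. Thus $W(z)$ has the same mean over all great circles of the unit sphere. By Funk's theorem \cite{Hel}, an even continuous function with this property is constant.
\end{proof}

\section{Bounded trajectories and the curved $m:n$ oscillators}

The conjectures of \cite{BHM,BBHM} arose from trajectories that did not close. We now prove this dynamical form of them, which also excludes non-polynomial integrals. In geodesic parallel coordinates
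$$
x_0=\Ck(x)\Ck(y),\qquad x_1=\Sk(x)\Ck(y),\qquad x_2=\Sk(y),
$$
where $\Ck(x)=\cos(\sqrt\kk x)$, $\Sk(x)=\sin(\sqrt\kk x)/\sqrt\kk$ and $\Tk=\Sk/\Ck$, consider
\begin{equation}
\cH_\kk^f=\frac12\left(p_y^2+\frac{p_x^2}{\Ck^2(y)}\right)+\frac{f(x)}{\Ck^2(y)}+\del_2\Tk^2(y)+\Om\,\Sk^2(y)+\frac{\la_2}{\Sk^2(y)}.
\label{Hf}
\end{equation}
We take $\del_1,\del_2>0$, $\la_1,\la_2\ge0$, $\Om\in\mathbb R$, and $f$ of one of two types:
$$
\text{(A)}\ \ f=\frac{\del_1}{\gamma^2}\Tk^2(\gamma x)+\frac{\gamma^2\la_1}{\Sk^2(\gamma x)},\ \ \gamma\ge\tfrac12;\qquad
\text{(B)}\ \ f=\frac{\del_1}{4}\Tk^2(2x)+\frac{\la_1}{\Sk^2(x)},\ \ \la_1>0 .
$$
On the sphere $|\gamma x|$ and $|y|$ are less than $\pi/(2\sqrt\kk)$, with $\gamma=2$ in (B). The flat limit of the potential is always $\del_1x^2+(\del_2+\Om)y^2+\la_1/x^2+\la_2/y^2$. The family contains:
\begin{itemize}
\item the oscillator of \cite{BHM}, which is type (A) with $\gamma=1$ and $\del_1=\del_2$;
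\item the oscillator of \cite{BBHM} with its axes interchanged, which has $\Om=0$ and is of type (B), or of type (A) with $\gamma=2$ and $\la_1=0$;
\item the oscillator of \cite{BHKN}, which is type (A) with $\del_1=\gamma^2\del_2$ and $\Om=\la_1=\la_2=0$.
\end{itemize}
The functions $K=\frac12p_x^2+f(x)+\del_2/\kk$ and $E=\cH_\kk^f+\del_2/\kk$ are in involution. By a \emph{torus} we mean a compact regular component of one of their common level sets. Tori exist whenever the potential has a local well, in particular always on ${\bf S}^2$, and on ${\bf H}^2$ if $\del_2+\Om>0$ and the $\la_i$ are small.

\begin{proposition}\label{dyn}
If $f$ is of type {\rm (A)} with $\Om=0$, $\del_1=\gamma^2\del_2$ and $\gamma$ rational, then all trajectories on the tori are closed and there is a third independent polynomial integral. In every other case, the trajectories are dense on almost every torus. In those cases a continuous integral on an open union of tori is constant on each of them.
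\end{proposition}

The first assertion is known for $\la_1=\la_2=0$ \cite{BHKN} and on the sphere \cite{MPY}. On the sphere the second is an explicit instance of the Bertrand-type analysis of \cite{GK}. The proof below covers both curvatures.

\begin{proof}
Use the time $\tau$ with $\dd t=\Ck^2(y)\,\dd\tau$, and write a prime for $\dd/\dd\tau$. The motions in $x$ and $y$ decouple, and on a torus both are periodic. Let $\tau_x(K)$ and $\tau_y(E,K)$ be the periods of $x^2$ and $y^2$. The trajectories on a torus are closed if $\varrho=\tau_y/\tau_x$ is rational, and dense otherwise. Since $\varrho$ is analytic, we only need to decide when it is constant on an open set.

The variable $\eta=\Sk^2(y)$ satisfies $(\dd\eta/\dd t)^2=8R(\eta)$, where
$$
R(\eta)=(E-\Om\eta)\,\eta(1-\kk\eta)-K\eta-\la_2(1-\kk\eta).
$$
It oscillates between two simple zeros of $R$. Integrating around them, put
$$
t_y=\oint\frac{\dd\eta}{\sqrt{8R}}>0,\qquad\text{while}\qquad \tau_y=\oint\frac{\dd\eta}{(1-\kk\eta)\sqrt{8R}} .
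$$
Differentiation under the integral sign gives $\partial_E\tau_y=-\partial_Kt_y$.

\emph{The case $\Om\ne0$.} If $\varrho$ is locally constant, then $\partial_E\tau_y=0$, so $t_y$ does not depend on $K$. With $\eta=K^{1/2}\xi$ we have $K^{-3/2}R\to\kk\Om\xi^3-\xi$ as $K\to+\infty$, and this cubic has simple zeros. So, for fixed $E$, we can continue $t_y$ analytically to $K\to+\infty$, avoiding the finitely many zeros of the discriminant of $R$. The same scaling gives $t_y=O(K^{-1/4})$. This is impossible for a positive constant.

\emph{The case $\Om=0$, type} (A). Put $\chi=1/\Ck^2(y)$ and $v=\Sk^2(\gamma x)$. Then
\begin{align*}
\chi'^2&=8\kk\big[E(\chi-1)-K\chi(\chi-1)-\kk\la_2\chi\big],\\
v'^2&=8\big[\gamma^2(K-\del_2/\kk)\,v(1-\kk v)-\del_1v^2-\gamma^4\la_1(1-\kk v)\big].
\end{align*}
Both motions are harmonic, with squared frequencies $\omega_y^2=8\kk K$ and $\omega_x^2=8(\gamma^2\kk K+\del_1-\gamma^2\del_2)$. Therefore
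\begin{equation}
\varrho^2=\gamma^2+\frac{\del_1-\gamma^2\del_2}{\kk K}.
\label{rot}
\end{equation}
This is constant exactly when $\del_1=\gamma^2\del_2$, and then $\varrho=\gamma$. If moreover $\gamma=m/n$, the product
$$
(v''+\ii\gamma\omega_yv')^n(\chi''-\ii\omega_y\chi')^m
$$
is conserved for either sign of $\omega_y$. Its part even in $\omega_y$ is polynomial in the momenta. It varies with $x$ at fixed $(y,E,K)$, so it is independent of $E$ and $K$.

\emph{The case $\Om=0$, type} (B). We still have $\tau_y=2\pi/\sqrt{8\kk K}$, so a constant $\varrho$ would make $\tau_x$ a multiple of $K^{-1/2}$. With $c=\Ck(2x)$ we find $p_x^2=2(K-h(c))$ and
$$
\tau_x=\oint\frac{c\,\dd c}{\sqrt{8\kk(1+c)R_K(c)}},\qquad
h(c)=\frac{\del_1}{4\kk c^2}+\frac{2\kk\la_1}{1-c}+\frac{4\del_2-\del_1}{4\kk}.
$$
Here $R_K=c^2(1-c)(K-h(c))$ is a cubic, and the contour surrounds two of its zeros, $c_1$ and $c_2$. Move $c_1$ to $-1$ along a generic complex path, and continue $\tau_x$ along $K=h(c_1)$. At the end of the path
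$$
R_{h(-1)}(c)=-\frac{1+c}{4\kk}\left[\del_1(1-c)^2+4\kk^2\la_1c^2\right],
$$
and the bracket has two different non-real zeros. So the only branch points that collide are $c_1$ and $-1$, where the numerator does not vanish. The continued contour separates $\{c_1,c_2\}$ from the other two branch points, so it has odd intersection number with the vanishing cycle. By the Picard--Lefschetz formula $\tau_x$ diverges logarithmically. Hence it is not a multiple of $K^{-1/2}$.
\end{proof}

Proposition~\ref{dyn} answers the questions left open in \cite{BHM,BBHM}:
\begin{itemize}
\item For $\Om\ne0$, commensurate or not, almost no torus of the anisotropic Higgs oscillator carries closed trajectories.
\item The oscillator of \cite{BBHM} has an open set of periodic tori only if $\del_1=4\del_2$ and $\la_1=0$ (in our notation). This is the system of \cite{RS}.
\item For each ratio $\gamma=m/n\ge1$, type (A) with $\Om=0$ is an integrable family with two parameters $(\del_1,\del_2)$. Its bounded motion is superintegrable exactly when $\del_1:\del_2=m^2:n^2$. This proves the conjecture of \cite{BBHM}.
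\end{itemize}

\section{Concluding remarks}

We have shown that the quadratic integrals of the anisotropic Higgs oscillator are functionally complete among its polynomial integrals, in every dimension and for all values of the parameters. Two features of the result deserve comment.

\begin{itemize}
\item The Hamiltonian depends smoothly on $\kk$, but its number of integrals can jump at $\kk=0$. Lemma~\ref{affine} gives the reason: translations are semisimple for $\kk\neq0$ and become nilpotent under the contraction.
\item Formula (\ref{rot}) shows the same effect in the dynamics. As $\kk\to0$ one has $\kk K\to\del_2$, so $\varrho^2$ tends to the constant $\del_1/\del_2$ for every $\gamma$. For $\kk\ne0$ only one ratio $\del_1/\del_2$ keeps it constant.
\end{itemize}

Two problems are not settled here. For $N\ge3$, theorem~\ref{main} concerns integrals polynomial in the momenta, and we have not proven the analogue of proposition~\ref{dyn}, namely that almost every bounded trajectory is dense in a torus of dimension $r+s-1$. We also do not know whether every commensurate oscillator (\ref{flat}) has some other, maximally superintegrable, deformation on ${\bf S}^N$. By corollary 2, such a deformation cannot be obtained by adding a non-constant even polynomial to the curved SW potential.

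\end{document}
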